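\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Mmax}{\mathfrak{M}_{\max}}
\newcommand{\Mmin}{\mathfrak{M}_{\min}}
\newcommand{\wt}{\mathbin{\bar\otimes}}

\begin{document}

\title[Localisation, tensor products and operator synthesis]
{A localisation principle for tensor products and operator synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short common proof of three theorems of Eleftherakis and Todorov on masa-bimodules of finite width: the stability of property $S_\sigma$ under weak* closed sums, the intersection formula for spans of tensor products, and the operator synthesis of finite unions of products. Each follows in a few lines from one criterion for membership of a weak* closed bimodule. The criterion is proved by compressing a counterexample to an extremal rectangle.
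\end{abstract}

\maketitle

\section{Introduction}

W.B. Arveson, who founded the theory of operator synthesis in \cite{a}, proved there that commutative subspace lattices of finite width are synthetic. V.S. Shulman and L. Turowska \cite{st} and I.G. Todorov \cite{t} extended this to the supports of masa-bimodules of finite width. Finite width is also useful in the study of tensor products. J. Kraus \cite{k} introduced the slice map property $S_\sigma$, and A. Hopenwasser and Kraus \cite{hk} established it for CSL algebras of finite width.

G.K. Eleftherakis and Todorov brought these two subjects together in \cite{et}. Their main results, numbered as in the January 2013 version of that paper, are the following.
\begin{itemize}
\item[(A)] \cite[Theorem 3.10]{et} If a masa-bimodule $\cl V$ has property $S_\sigma$ and $\cl B$ has finite width, then $\overline{\cl V+\cl B}$ has property $S_\sigma$. The implication holds for each fixed second tensor factor.
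\item[(B)] \cite[Theorem 4.4, Corollary 4.21]{et} For finitely many masa-bimodules $\cl B^i_j$ of finite width and arbitrary weak* closed spaces $\cl U_i$,
$$\bigcap_{j_1,\dots,j_r}\overline{\sum_{i=1}^r\cl B^i_{j_i}\wt\cl U_i}
=\overline{\sum_{i=1}^r\Big(\bigcap_j\cl B^i_j\Big)\wt\cl U_i}.$$
\item[(C)] \cite[Theorem 5.9]{et} If $\kappa_1,\dots,\kappa_r$ are sets of finite width and all unions of the sets $\lambda_1,\dots,\lambda_r$ are operator synthetic, then $\bigcup_i\kappa_i\times\lambda_i$ is operator synthetic.
\end{itemize}
The proofs in \cite{et} are the only ones known to us. That of (A) uses the structure theory of ternary masa-bimodules and an intersection theorem from \cite{et0}. That of (B) is a simultaneous induction on eight statements, carried out in sixteen lemmas. Statement (C) is deduced from (B) through two further special cases and an iterated limit.

In this note we derive all three results, in full generality, from one principle (Theorem \ref{th_loc}). Its basic device is old: an operator is split into off-diagonal corners and a weak* limit of block diagonal parts. This goes back to \cite{a}. It is used in \cite[Lemma 2.5 and Theorem 2.1]{t} to reduce finite width to the ternary case, and it underlies \cite{et0} and \cite{et}. The change made here is in the induction. We keep the target space $\cl W$ fixed, pool the nest algebra bimodules occurring in all the summands, and count how many of them are trivial on a given rectangle. Every off-diagonal corner raises the count, and the diagonal part belongs to all the relevant bimodules at once. Thus we never have to interchange a decreasing intersection with a weak* closed sum, which is the main burden of \cite[Section 4]{et}.

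Section \ref{s_prel} fixes notation and Section \ref{s_loc} contains the principle. We prove (A) and (B) in Section \ref{s_sum}, and (C) in Section \ref{s_syn}. The three deductions are independent of each other, and no result of \cite{et0} or \cite{et} is used. Beyond elementary von Neumann algebra theory, (A) and (B) need only the Erdos--Power description of nest algebra bimodules. For (C) we also use three standard facts on supports and synthesis, stated in Section \ref{s_syn}. We do not discuss the hereditary form of $S_\sigma$, an auxiliary step in \cite{et} that is not needed here, or the separate results of that paper on Morita equivalence.

\section{Preliminaries}\label{s_prel}

As in \cite{et}, $H_1$ and $H_2$ are separable Hilbert spaces with maximal abelian selfadjoint algebras (masas) $\cl D_j\subseteq\cl B(H_j)$, and $K_1$, $K_2$ are arbitrary Hilbert spaces. A bar over a space of operators denotes weak* closure, and $\cl V\wt\cl U$ is the weak* closed span of the operators $A\otimes B$ with $A\in\cl V$, $B\in\cl U$. Since $A\otimes B$ is weak* continuous in each variable, $\wt$ distributes over weak* closed sums.

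Put $\cl X=\cl B(H_1\otimes K_1,H_2\otimes K_2)$. For $T\in\cl X$, $A\in\cl B(H_1)$ and $B\in\cl B(H_2)$, we abbreviate $(B\otimes I)T(A\otimes I)$ to $BTA$. Each $\omega\in\cl B(H_1,H_2)_*$ has a weak* continuous \emph{slice map} $R_\omega:\cl X\to\cl B(K_1,K_2)$, determined by $R_\omega(A\otimes B)=\omega(A)B$. Let
$$\cl R(T)=\overline{\{R_\omega(T):\omega\in\cl B(H_1,H_2)_*\}}.$$
A slice of $BTA$ is a slice of $T$, so
\begin{equation}\label{eq_sl}
\cl R(BTA)\subseteq\cl R(T).
\end{equation}
The \emph{Fubini product} of weak* closed subspaces $\cl V\subseteq\cl B(H_1,H_2)$ and $\cl U\subseteq\cl B(K_1,K_2)$ is
$$\cl F(\cl V,\cl U)=\{T\in\cl V\wt\cl B(K_1,K_2):\cl R(T)\subseteq\cl U\}.$$
It contains $\cl V\wt\cl U$. If equality holds for all $K_1$, $K_2$ and $\cl U$, then $\cl V$ has \emph{property $S_\sigma$}.

A \emph{masa-bimodule} is a weak* closed subspace $\cl V\subseteq\cl B(H_1,H_2)$ with $\cl D_2\cl V\cl D_1\subseteq\cl V$. We call it a \emph{nest algebra bimodule} if it is also a bimodule over a pair of nest algebras. Finite intersections of nest algebra bimodules are said to have \emph{finite width}.

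A \emph{rectangle} is a pair $(P,Q)$ of projections $P\in\cl D_1$, $Q\in\cl D_2$. Rectangles are ordered coordinatewise, and $P^\perp=I-P$. Every nest algebra bimodule $\cl A$ has the form
\begin{equation}\label{eq_chain}
\cl A=\{X\in\cl B(H_1,H_2):F^\perp XE=0\mbox{ for all }(E,F)\in\cl E\}
\end{equation}
for a totally ordered set $\cl E$ of rectangles. Indeed, by the Erdos--Power theorem \cite{ep}, $\cl A$ is defined by equations $\varphi(N)^\perp XN=0$, where $N$ runs through a nest and $\varphi$ is an increasing projection valued map. Replace $\varphi(N)$ by the projection $F$ onto the closed span of $\cl ANH_1$, and $N$ by the projection $E$ onto $\{\xi:\cl A\xi\subseteq FH_2\}$. These projections increase with $N$, and they lie in the masas because their ranges are invariant under them. Since $N\le E$, $F\le\varphi(N)$ and $F^\perp\cl AE=\{0\}$, the new equations also define $\cl A$.

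For $(E,F)\in\cl E$ we have
\begin{equation}\label{eq_corner}
F^\perp\cl AE=\{0\}\quad\mbox{and}\quad F\cl B(H_1,H_2)E^\perp\subseteq\cl A.
\end{equation}
The inclusion holds because every $(E',F')\in\cl E$ satisfies $E'\le E$ or $F\le F'$.

\section{Localisation to rectangles}\label{s_loc}

The aim of this section is Theorem \ref{th_loc}. We need one lemma, which is a form of Kraus' theorem that von Neumann algebras with abelian commutant have property $S_\sigma$ \cite{k} (compare \cite[Theorem 3.7]{et}). We include a proof by martingale approximation. Its last step is the usual passage from a full corner to the whole algebra, as in \cite[Section 6]{et}.

\begin{lemma}\label{l_diag}
Let $\cl E$ be any set of rectangles and let
$$\cl M=\{X\in\cl B(H_1,H_2):FX=XE\mbox{ for all }(E,F)\in\cl E\}.$$
If $S\in\cl X$ and $FS=SE$ for all $(E,F)\in\cl E$, then $S\in\cl M\wt\cl R(S)$.
\end{lemma}

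\begin{proof}
Let $\cl Z$ be the abelian von Neumann algebra on $H=H_1\oplus H_2$ generated by $I$ and the projections $E\oplus F$, $(E,F)\in\cl E$. Then $\cl M$ is the $(2,1)$ corner of $\cl Z'$, and $S$, placed in that corner, commutes with $\cl Z$. It therefore suffices to show that every $S\in\cl B(H\otimes K_1,H\otimes K_2)$ commuting with $\cl Z$ belongs to $\cl Z'\wt\cl R(S)$.

As $H$ is separable, $\cl Z$ has a separating vector $\xi$. Let $e\in\cl Z'$ be the projection onto the closure of $\cl Z\xi$. For a non-zero projection $p\in\cl Z$, let $\omega_p$ be the vector state of $p\xi/\|p\xi\|$. For a finite partition $\pi$ of $I$ into such projections, put
$$S_\pi=\sum_{p\in\pi}ep\otimes R_{\omega_p}(S)\in\cl Z'\wt\cl R(S).$$
Then $\|S_\pi\|\le\|S\|$ and $S_\pi=eS_\pi e$. For $p,q\in\pi$, $u\in K_1$ and $v\in K_2$,
$$(S_\pi(p\xi\otimes u),q\xi\otimes v)=(S(p\xi\otimes u),q\xi\otimes v).$$
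For $p=q$ this is the definition of $R_{\omega_p}$, and for $p\ne q$ both sides vanish. The spaces $\mathrm{span}\{p\xi:p\in\pi\}$ increase under refinement and their union is dense in $eH$. Hence $S_\pi\to eSe$ weak*, and $eSe\in\cl Z'\wt\cl R(S)$.

Applying this to $bSc$ and using (\ref{eq_sl}), we obtain
$$(aeb)S(ced)\in\cl Z'\wt\cl R(S),\qquad a,b,c,d\in\cl Z'.$$
The weak* closed span of $\cl Z'e\cl Z'$ is an ideal of $\cl Z'$, so it equals $z\cl Z'$ for a projection $z\ge e$ in the centre $\cl Z$. Since $z^\perp\xi=0$, we have $z=I$. By linearity and separate weak* continuity, we may replace first $aeb$ and then $ced$ by $I$.
\end{proof}

Given a finite family $\mathfrak B$ of masa-bimodules and a rectangle $(P,Q)$, set
$$\mathfrak B_{P,Q}=\bigcap\{\cl B\in\mathfrak B:Q\cl BP\ne\{0\}\},$$
where the empty intersection is $\cl B(H_1,H_2)$.

\begin{theorem}\label{th_loc}
Let $\mathfrak B$ be a finite family of masa-bimodules of finite width, let $\cl W\subseteq\cl X$ be a weak* closed subspace with $\cl D_2\cl W\cl D_1\subseteq\cl W$, and let $T\in\cl X$. Suppose that, for every rectangle $(P,Q)$,
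\begin{equation}\label{eq_hyp}
QTP\in\cl W\quad\mbox{or}\quad\mathfrak B_{P,Q}\wt\cl R(QTP)\subseteq\cl W.
\end{equation}
Then $T\in\cl W$.
\end{theorem}

\begin{proof}
Choose nest algebra bimodules $\cl A_1,\dots,\cl A_n$ such that each member of $\mathfrak B$ is the intersection of some of them, and let $\cl E_j$ define $\cl A_j$ as in (\ref{eq_chain}). Say that a rectangle $(P,Q)$ \emph{decides} $j$ if
$$Q\cl A_jP=\{0\}\quad\mbox{or}\quad Q\cl B(H_1,H_2)P\subseteq\cl A_j.$$
In this case every smaller rectangle also decides $j$.

Suppose that $T\notin\cl W$. Among the rectangles $(P,Q)$ with $QTP\notin\cl W$, fix one that decides as many indices as possible. Put $T_0=QTP$, and let $\cl E$ be the union of the sets $\cl E_j$ over the undecided indices $j$. For $(E,F)\in\cl E$, define
$$\phi_{E,F}(S)=FSE+F^\perp SE^\perp,\qquad S\in\cl X.$$
By (\ref{eq_corner}), each of the rectangles $(PE,QF^\perp)$ and $(PE^\perp,QF)$ decides more indices than $(P,Q)$. Hence
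\begin{equation}\label{eq_off}
T_0-\phi_{E,F}(T_0)=F^\perp T_0E+FT_0E^\perp\in\cl W.
\end{equation}

The maps $\phi_{E,F}$ are commuting weak* continuous contractive idempotents. By (\ref{eq_sl}) and (\ref{eq_off}), they preserve the weak* compact set
$$\Omega=\{S\in T_0+\cl W:\|S\|\le\|T_0\|,\ \cl R(S)\subseteq\cl R(T_0)\}.$$
Any finitely many of them have a common fixed point in $\Omega$, namely the image of $T_0$ under their product. By compactness, some $S\in\Omega$ is fixed by all of them, so that $FS=SE$ for all $(E,F)\in\cl E$. With $\cl M$ as in Lemma \ref{l_diag}, we conclude that $S\in\cl M\wt\cl R(T_0)$.

If $Q\cl A_jP\ne\{0\}$, then $Q\cl MP\subseteq\cl A_j$. For decided $j$ this holds by definition, and for undecided $j$ we even have $\cl M\subseteq\cl A_j$ by (\ref{eq_chain}). A member $\cl B$ of $\mathfrak B$ with $Q\cl BP\ne\{0\}$ is an intersection of such spaces $\cl A_j$. Thus $Q\cl MP\subseteq\mathfrak B_{P,Q}$. Since $T_0\notin\cl W$, hypothesis (\ref{eq_hyp}) now gives
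$$QSP\in\mathfrak B_{P,Q}\wt\cl R(T_0)\subseteq\cl W.$$
But then $T_0=QSP+Q(T_0-S)P\in\cl W$, a contradiction.
\end{proof}

\section{Sums and intersections}\label{s_sum}

We now deduce statements (A) and (B). The first comes from a formula that holds for every masa-bimodule $\cl V$.

\begin{theorem}\label{th_sum}
Let $\cl V$ and $\cl B$ be masa-bimodules, with $\cl B$ of finite width, and let $\cl U\subseteq\cl B(K_1,K_2)$ be a weak* closed subspace. Then
$$\cl F(\overline{\cl V+\cl B},\cl U)=\overline{\cl F(\cl V,\cl U)+\cl B\wt\cl U}.$$
Consequently, $\cl F(\cl V,\cl U)=\cl V\wt\cl U$ implies $\cl F(\overline{\cl V+\cl B},\cl U)=\overline{\cl V+\cl B}\wt\cl U$, and property $S_\sigma$ passes from $\cl V$ to $\overline{\cl V+\cl B}$.
\end{theorem}

\begin{proof}
Let $\cl W$ be the right hand side, which is clearly contained in the left. Take $T\in\cl F(\overline{\cl V+\cl B},\cl U)$, put $\mathfrak B=\{\cl B\}$, and let $(P,Q)$ be a rectangle. By (\ref{eq_sl}), $\cl R(QTP)\subseteq\cl U$. If $Q\cl BP=\{0\}$, then $Q\,\overline{\cl V+\cl B}\,P\subseteq\cl V$, so $QTP\in\cl F(\cl V,\cl U)\subseteq\cl W$. Otherwise, $\mathfrak B_{P,Q}\wt\cl R(QTP)\subseteq\cl B\wt\cl U\subseteq\cl W$. By Theorem \ref{th_loc}, $T\in\cl W$.
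\end{proof}

Starting with $\cl V=\{0\}$ and adding one term at a time, we recover \cite[Corollary 3.11]{et}.

\begin{corollary}
The weak* closed sum of finitely many masa-bimodules of finite width has property $S_\sigma$.
\end{corollary}

\begin{theorem}\label{th_int}
For $i=1,\dots,r$, let $\cl B^i_1,\dots,\cl B^i_{l_i}$ be masa-bimodules of finite width with intersection $\cl B^i$, and let $\cl U_i\subseteq\cl B(K_1,K_2)$ be a weak* closed subspace. Then
$$\bigcap_{j_1,\dots,j_r}\overline{\sum_{i=1}^r\cl B^i_{j_i}\wt\cl U_i}
=\overline{\sum_{i=1}^r\cl B^i\wt\cl U_i}.$$
\end{theorem}

\begin{proof}
Again the right hand side $\cl W$ is contained in the left. Let $T$ belong to the left hand side and let $\mathfrak B$ consist of all the spaces $\cl B^i_j$. Given a rectangle $(P,Q)$, put
$$M=\{i:Q\cl B^i_jP\ne\{0\}\mbox{ for all }j\}.$$
Choose $j_1,\dots,j_r$ so that $Q\cl B^i_{j_i}P=\{0\}$ whenever $i\notin M$. Compressing and slicing the relation $T\in\overline{\sum_i\cl B^i_{j_i}\wt\cl U_i}$ gives $\cl R(QTP)\subseteq\overline{\sum_{i\in M}\cl U_i}$. Also, $\mathfrak B_{P,Q}\subseteq\cl B^i$ for each $i\in M$. Hence $\mathfrak B_{P,Q}\wt\cl R(QTP)\subseteq\cl W$, and $T\in\cl W$ by Theorem \ref{th_loc}.
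\end{proof}

Theorem 4.4 of \cite{et} is the case in which $l_i=1$ for all but one $i$.

\section{Synthesis of unions of products}\label{s_syn}

In this section we prove statement (C), after recalling the terminology of \cite{a}, \cite{eks} and \cite{st}.

For $j=1,2$, let $(X_j,\mu_j)$ be a standard ($\sigma$-finite) measure space, let $H_j=L^2(X_j,\mu_j)$, and let $\cl D_j$ be the multiplication masa. Write $P_\alpha$ for the projection corresponding to a measurable set $\alpha$. A subset of $X_1\times X_2$ is \emph{marginally null} if it lies in $(N_1\times X_2)\cup(X_1\times N_2)$ for some null sets $N_1$, $N_2$. It is \emph{$\omega$-closed} if its complement is, up to a marginally null set, a countable union of products $\alpha\times\beta$ of measurable sets. An operator $T$ is \emph{supported} on an $\omega$-closed set $\kappa$ if $P_\beta TP_\alpha=0$ whenever $(\alpha\times\beta)\cap\kappa$ is marginally null. These operators form the masa-bimodule $\Mmax(\kappa)$.

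The predual of $\cl B(H_1,H_2)$ is the space $\Gamma(X_1,X_2)$ of functions
$$h(x_1,x_2)=\sum_kf_k(x_1)g_k(x_2),\qquad\sum_k\|f_k\|_2^2<\infty,\quad\sum_k\|g_k\|_2^2<\infty,$$
defined up to marginally null sets, with the pairing $\langle T,h\rangle=\sum_k(Tf_k,\bar g_k)$. We use the following known facts.
\begin{itemize}
\item[(i)] \cite{eks} For each masa-bimodule $\cl V$ there is, up to a marginally null set, a smallest $\omega$-closed set $\kappa$ supporting all its elements, called its \emph{support}. In particular, $P_\beta\cl VP_\alpha=\{0\}$ exactly when $(\alpha\times\beta)\cap\kappa$ is marginally null, and the support of a weak* closed finite sum is the union of the supports.
\item[(ii)] \cite{a}, \cite[Theorem 4.4]{st} Among the masa-bimodules whose support is a given $\omega$-closed set $\kappa$, the largest is $\Mmax(\kappa)$ and there is a smallest, $\Mmin(\kappa)$. The latter is the annihilator of the functions in $\Gamma(X_1,X_2)$ that vanish on $\kappa$ outside a marginally null set. One calls $\kappa$ \emph{operator synthetic} if $\Mmin(\kappa)=\Mmax(\kappa)$.
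\item[(iii)] \cite[Theorem 4.8]{st}, \cite[Theorem 2.1]{t} \emph{Sets of finite width}, that is, supports of masa-bimodules of finite width, are operator synthetic.
\end{itemize}

Let $K_j=L^2(Y_j,\nu_j)$ for two further standard measure spaces, and let $\rho(x_1,x_2,y_1,y_2)=(x_1,y_1,x_2,y_2)$. If $\kappa\subseteq X_1\times X_2$ and $\lambda\subseteq Y_1\times Y_2$ are $\omega$-closed, then so is $\rho(\kappa\times\lambda)\subseteq(X_1\times Y_1)\times(X_2\times Y_2)$. The next lemma is one inclusion of the tensor product formula for minimal bimodules due to Shulman, Todorov and Turowska \cite{stt}. It follows from Fubini's theorem.

\begin{lemma}\label{l_min}
If $\kappa$, $\lambda$ and $\sigma$ are $\omega$-closed sets with $\rho(\kappa\times\lambda)\subseteq\sigma$, then $\Mmin(\kappa)\wt\Mmin(\lambda)\subseteq\Mmin(\sigma)$.
\end{lemma}

\begin{proof}
Let $A\in\Mmin(\kappa)$ and $B\in\Mmin(\lambda)$. Let $h=\sum_kf_k\otimes g_k$ be an element of $\Gamma(X_1\times Y_1,X_2\times Y_2)$ vanishing on $\sigma$ outside a marginally null set. After setting the $f_k$ and $g_k$ equal to zero on suitable null sets, we may assume that $h$ vanishes everywhere on $\sigma$ and that every section $h(x_1,\cdot,x_2,\cdot)$ lies in $\Gamma(Y_1,Y_2)$. By (ii), the function
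$$h_B(x_1,x_2)=\langle B,h(x_1,\cdot,x_2,\cdot)\rangle
=\sum_{k,l}\big(Bf_k(x_1,\cdot),e_l\big)\big(e_l,\bar g_k(x_2,\cdot)\big)$$
vanishes on $\kappa$; here $(e_l)$ is an orthonormal basis of $K_2$. By Parseval's identity, the last expression shows that $h_B\in\Gamma(X_1,X_2)$ and $\langle A\otimes B,h\rangle=\langle A,h_B\rangle$. By (ii), this number is zero, and so $A\otimes B\in\Mmin(\sigma)$.
\end{proof}

\begin{theorem}\label{th_syn}
Let $\kappa_1,\dots,\kappa_r\subseteq X_1\times X_2$ be sets of finite width. Let $\lambda_1,\dots,\lambda_r\subseteq Y_1\times Y_2$ be $\omega$-closed sets such that $\lambda_M=\bigcup_{i\in M}\lambda_i$ is operator synthetic for every non-empty $M\subseteq\{1,\dots,r\}$. Then $\sigma=\rho(\bigcup_{i=1}^r\kappa_i\times\lambda_i)$ is operator synthetic.
\end{theorem}

\begin{proof}
Put $\cl B_i=\Mmin(\kappa_i)$, $\cl U_i=\Mmin(\lambda_i)$ and $\cl W=\Mmin(\sigma)$. By (iii), $\cl B_i$ is the only masa-bimodule with support $\kappa_i$, so it has finite width. By Lemma \ref{l_min}, $\cl B_i\wt\cl U_i\subseteq\cl W$ for each $i$. Let $\mathfrak B=\{\cl B_1,\dots,\cl B_r\}$ and $T\in\Mmax(\sigma)$.

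Fix a rectangle $(P,Q)=(P_\alpha,P_\beta)$ and put $M=\{i:Q\cl B_iP\ne\{0\}\}$. By (i), $(\alpha\times\beta)\cap\kappa_i$ is marginally null for $i\notin M$. If $(\alpha'\times\beta')\cap\lambda_M$ is marginally null, it follows that $(\alpha\times\alpha')\times(\beta\times\beta')$ meets $\sigma$ in a marginally null set, and hence
$$(P_\beta\otimes P_{\beta'})T(P_\alpha\otimes P_{\alpha'})=0.$$
Thus every slice of $QTP$ is supported on $\lambda_M$. The masa-bimodule $\overline{\sum_{i\in M}\cl U_i}$ has support $\lambda_M$, so the synthesis of $\lambda_M$ gives
$$\cl R(QTP)\subseteq\Mmax(\lambda_M)=\overline{\sum_{i\in M}\cl U_i}.$$
(If $M$ is empty, all three spaces are zero.) Since $\mathfrak B_{P,Q}\subseteq\cl B_i$ for $i\in M$, we obtain $\mathfrak B_{P,Q}\wt\cl R(QTP)\subseteq\cl W$. By Theorem \ref{th_loc}, $T\in\Mmin(\sigma)$.
\end{proof}

\end{document}
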